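\documentclass[12pt,a4paper]{article}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corol}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Te}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\gmod}{g_{\mathrm{mod}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Global asymptotics of Ricci flow on cusped 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessi\`eres, Besson and Maillot proved that Ricci flow deforms any cusp-like metric on a hyperbolisable $3$-manifold to the hyperbolic metric, in the pointed topology and after rescaling. We determine the asymptotics of this flow on the whole manifold. The rescaled sectional curvatures tend to $-1$ uniformly, with maximal error $(2D+o(1))/\sqrt{\pi\log t}$, where $D$ is the largest Teichm\"uller distance between the initial and the hyperbolic shape of a cusp. In each cusp the two shapes are joined by a travelling front, which follows a Teichm\"uller geodesic with an error-function profile. No smallness, symmetry or decay rate is assumed.
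\end{abstract}

\section{Introduction}

Let $M$ be the interior of a compact $3$-manifold whose boundary is a possibly empty union of tori. If $M$ is irreducible, atoroidal and not Seifert fibred, then by the work of W.~Thurston and G.~Perelman it carries a \emph{hyperbolic} metric, that is, a complete metric of sectional curvature $-1$, with finite volume. One would like to know how Ricci flow finds this metric. When $M$ is open, the answer depends on the geometry of the initial metric at infinity, for which we need some terminology.

For an end $E$ of $M$, let $\Gamma_E\cong\mathbf Z^2$ be the fundamental group of a product neighbourhood of $E$, and put $\TT_E=(\Gamma_E\otimes\RR)/\Gamma_E$. A \emph{shape} is a translation-invariant metric of area $1$ on $\TT_E$. In a basis of $\Gamma_E$ it is a positive symmetric matrix $z$ of determinant $1$. Shapes form the Teichm\"uller plane $\Te_E$. The metric $|\dot z|^2=\frac18\tr\big((z^{-1}\dot z)^2\big)$ on $\Te_E$ has curvature $-4$, and its distance $d$ is the Teichm\"uller distance. By \emph{cusp coordinates} we mean an identification of a neighbourhood of $E$ with $[s_0,\infty)\times\TT_E$ which induces the identity on $\Gamma_E$. In such coordinates $g_z=ds^2+e^{-2s}z$ has curvature $-1$ for every shape $z$.

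\begin{defi}[cf.~\cite{BBM}]\label{def:cusp}
A metric $g$ on $M$ is \emph{cusp-like} if for each end $E$ there are cusp coordinates, a number $c_E>0$ and a shape $z$ such that $g-c_Eg_z$ tends to $0$ at infinity in every $C^k$-norm. We call $z$ the \emph{shape of $g$ at $E$}.
\end{defi}

L.~Bessi\`eres, G.~Besson and S.~Maillot \cite[Theorem 1.2]{BBM} constructed, for every cusp-like metric $g_0$ on such a manifold, a Ricci flow with bubbling-off $g(t)$, $t\in[0,\infty)$, starting at $g_0$. This is a Ricci flow with surgery in which the manifold does not change. They showed that it is eventually smooth, that $|\Rm|\le C/t$ for large $t$, and that $(4t)^{-1}g(t)$ converges to a hyperbolic metric in the pointed topology, for suitable base points. They also observed that the shape at infinity never changes, so that the convergence cannot be global in general.

This leaves, in each end, a region between the almost hyperbolic core and infinity where the rescaled curvature is only known to be bounded. Does it become negative there? How does the metric pass from one shape to the other? Is the difference of shapes the only obstruction to global convergence? We answer these three questions.

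Let $z_E^+$ be the shape of $g_0$ at $E$. Let $z_E^-$ be the shape of a finite volume hyperbolic metric on $M$; by Mostow--Prasad rigidity it does not depend on the choice of that metric. Let $\zeta_E:[0,1]\to\Te_E$ be the geodesic from $z_E^-$ to $z_E^+$, and set
\[
D_E=d(z_E^-,z_E^+),\qquad D=\max_E D_E,\qquad
\Phi(\xi)=\frac1{\sqrt\pi}\int_{-\infty}^\xi e^{-v^2}\,dv ,
\]
with $D=0$ if $M$ is closed. Given a finite volume hyperbolic metric $g_\infty$ on $M$, choose cusp coordinates in which $g_\infty=g_{z_E^-}$. The \emph{model metric} $\gmod(t)$ is equal to $g_\infty$ outside the cusps, and in the cusp $E$ to
\[
ds^2+e^{-2s}\,\zeta_E\!\left(\chi(s)\,\Phi\Big(\frac{s-\frac12\log t}{\sqrt{\log t}}\Big)\right).
\]
Here $\chi$ is any fixed cutoff function, equal to $0$ near $s_0$ and to $1$ for $s\ge s_0+1$.

\begin{theo}\label{thm:main}
Let $M$ be irreducible, atoroidal and not Seifert fibred, let $g_0$ be any cusp-like metric on $M$, and let $g(\cdot)$ be the Ricci flow with bubbling-off constructed in \cite{BBM}. Then there is a finite volume hyperbolic metric $g_\infty$ on $M$ such that the following holds as $t\to\infty$.
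\begin{enumerate}[(i)]
\item For every compact $K\subset M$ and every $k$,
\[
\|(4t)^{-1}g(t)-g_\infty\|_{C^k(K)}=O(t^{-1/4}).
\]
\item The sectional and scalar curvatures of $g(t)$ satisfy
\[
\sqrt{\log t}\ \sup_M|4t\sec+1|\longrightarrow\frac{2D}{\sqrt\pi},
\qquad
\log t\ \sup_M|4tR+6|\longrightarrow\frac{4D^2}{\pi}.
\]
\item There are diffeomorphisms $\Psi_t$ of $M$, equal to the identity on any given compact set for $t$ large, such that for every $k$
\[
\|(4t)^{-1}\Psi_t^*g(t)-\gmod(t)\|_{C^k(M,g_\infty)}\longrightarrow0 .
\]
\end{enumerate}
\end{theo}

The hypotheses are exactly those of \cite[Theorem 1.2]{BBM}. Part (i) replaces pointed convergence by convergence of tensors, with a rate. Part (ii) replaces the bound $|\Rm|\le C/t$ by the first two terms of an expansion; in particular $g(t)$ is eventually negatively curved everywhere. The shapes $z_E^+$ can be prescribed freely, so the rates in (ii) are optimal on every open $M$. Part (iii) gives the following criterion.

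\begin{corol}\label{cor:global}
There are diffeomorphisms $\Psi_t$ homotopic to the identity such that $(4t)^{-1}\Psi_t^*g(t)\to g_\infty$ uniformly on $M$ if and only if $D=0$. In that case one can arrange uniform convergence in every $C^k$-norm.
\end{corol}

Here is how these statements compare with earlier work. For closed $3$-manifolds, R.~Bamler \cite{Bam3} proved the bound $|\Rm|\le C/t$ in general, and convergence in the hyperbolic case; the interest of Theorem~\ref{thm:main} lies in the open case. Surfaces with cusps, where a cusp has no shape, were treated by L.~Ji, R.~Mazzeo and N.~Sesum \cite{JMS}. In higher dimensions Bamler \cite{Bam1} proved that $C^0$-small perturbations of a cusped hyperbolic metric flow back to it on compact sets. For such perturbations in dimension $3$, R.~Jiang and F.~Vargas Pallete \cite{JV} obtained a rate for the Ricci--DeTurck flow, which in our time variable is $t^{-\omega/4}$ for any $\omega<1$. These two results need no asymptotic condition on the perturbation. On the other hand they concern small data, and the norms of \cite{JV} allow exponential growth in the cusps, so they do not see the front. Part (i) reaches $\omega=1$ for cusp-like data of any size. To our knowledge, (ii) and (iii) are new even for small data.

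The proof takes the results of \cite{BBM} as its starting point, and uses several ideas from elsewhere. The linearised equation for the shape of a cusp is a heat equation with drift \cite[Section 2.3]{Bam1}, which suggests the form of $\gmod$. The equations of Ricci flow with torus symmetry, and the exactly symmetric version of Lemma~\ref{lem:energy}, are in the paper of J.~Lott and N.~Sesum \cite{LS}. Lott \cite{Lott} recently dealt with approximate torus symmetry on closed Euclidean, Nil and Sol manifolds, by averaging over the tori and repeatedly comparing with symmetric flows. We also average, but we absorb the errors in the maximum principle. The $L^2$ argument of Section~\ref{sec:thick} is a weighted form of that of R.~Ye \cite{Ye}. In Section~\ref{sec:front} we use Kruzhkov's doubling of variables, as developed by B.~Andrews and J.~Clutterbuck \cite{AC}. The step which makes large data accessible is the monotonicity formula \eqref{eq:mono}. It forces the area of the cross-sections of an end to decay eventually at the hyperbolic rate, however it behaves at first.

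Section~\ref{sec:end} reduces the flow in an end to a system in one space variable, with controlled errors. Section~\ref{sec:pinch} proves that the rescaled curvature tends to $-1$ uniformly. Section~\ref{sec:thick} gives the rate of convergence on a growing core, and Section~\ref{sec:front} analyses the front. Theorem~\ref{thm:main} and Corollary~\ref{cor:global} are proved in Section~\ref{sec:proof}.

The manifold $M$ is always connected and orientable. Constants may depend on the flow, but not on the point or the time.

\section{Ricci flow in a collapsed end}\label{sec:end}

\subsection{Known results}

Let $M$ and $g(\cdot)$ be as in Theorem~\ref{thm:main}. Put
\[
\tau=\tfrac14\log t,\qquad \bar g(\tau)=(4t)^{-1}g(t),\qquad S=\Ric+2\bar g,
\]
so that $\partial_\tau\bar g=-2S$. Geometric quantities now refer to $\bar g(\tau)$, and $\tau$ is always large. We use the following facts.

\begin{theo}[Bessi\`eres--Besson--Maillot]\label{thm:BBM}\leavevmode
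\begin{enumerate}[(i)]
\item For large $\tau$ the flow $\bar g$ is smooth and complete, with uniformly bounded curvature.
\item In the coordinates of Definition~\ref{def:cusp} for $g_0$, the tensor $\bar g(\tau)-(1+\frac{c_E}{4t})g_{z_E^+}$ tends to $0$ at infinity in every $C^k$-norm, locally uniformly in $\tau$.
\item There are a finite volume hyperbolic manifold $(H,g_H)$, compact cores $H_\tau$ with horospherical boundary which exhaust $H$, and a smooth family of embeddings $f_\tau:H_\tau\to M$ with $\|f_\tau^*\bar g(\tau)-g_H\|_{C^k(H_\tau)}\to0$ for every $k$. The closure of each component of $M\setminus f_\tau(H_\tau)$ is a neighbourhood $T^2\times[0,\infty)$ of an end.
\item Given an end $E$ and $\gamma\in\Gamma_E\setminus\{0\}$, there are proper piecewise smooth maps $S^1\times[0,\infty)\to M$, whose $\bar g(\tau)$-area tends to $0$ as $\tau\to\infty$, which start on the $f_\tau$-image of a closed geodesic of the torus of $\partial H_\tau$ facing $E$, and go to infinity in $E$ through loops of class $\gamma$.
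\end{enumerate}
\end{theo}

In \cite{BBM}, (i) is part of Theorem 1.2, (ii) is Theorem 2.22, and (iii) is Proposition 4.2 together with Section 6.2. Item (iv) is Claim 4 of Section 6.2, which adapts \cite{Bam2}. That claim gives an annulus ending far out in the region described by (ii); we have added to it a vertical half-cylinder, whose area also tends to $0$. By (i) and Shi's estimates, all derivatives of the curvature are uniformly bounded.

Fix an end $E$, drop it from the notation $\Gamma,\TT,\Te,z^\pm,\zeta$, and fix a basis $\gamma_1,\gamma_2$ of $\Gamma$. Let $H^a$ be the core of $H$ bounded by the horospherical tori of area $e^{-2a}$. Let $\Omega_a=\Omega_a(\tau)$ be the closed neighbourhood of $E$ cut off by $f_\tau(H^a)$. The map $f_\tau|_{H^a}$ extends to a diffeomorphism $H\to M$, so it gives the corresponding cusp of $H$ the shape $z^-$. We write $\tau\ge\tau(a)$ to mean that $\tau$ is large in terms of $a$. In Sections~\ref{sec:end} and~\ref{sec:pinch} the constants $C$ do not depend on $a$.

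\subsection{Slabs}

Fix a large $a_0$. For $x\in\Omega_{a_0}$, let $\lambda(x)$ be the infimum of the numbers $L$ such that $\gamma_1$ and $\gamma_2$ are both represented by loops in $\Omega_{a_0}$, based at $x$, of length at most $L$.

\begin{defi}
Given constants $r,C_0,C_1,\dots$, a \emph{slab centred at $x$} is an embedding $(-r,r)\times\RR^2/\Lambda\to\Omega_{a_0}$, where $\Lambda$ is a lattice, which sends the origin to $x$ and induces an isomorphism $\Lambda\to\Gamma$. We require that, in the Euclidean coordinates $(\sigma,u)$, the matrix of $\bar g$ and its inverse have their derivatives of order $j$ bounded by $C_j$, for every $j\ge0$. The \emph{size} of the slab is the larger of the Euclidean lengths of $\gamma_1,\gamma_2\in\Lambda$.
\end{defi}

\begin{lem}\label{lem:slab}
There are $\epsi_0,r,C_0,C_1,\dots$ such that, if $B(x,1)\subset\Omega_{a_0}$ and $\lambda\le\epsi_0$ on $B(x,1)$, then $B(x,1)$ contains a slab centred at $x$.
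\end{lem}

\begin{proof}
We use Fukaya's theory of collapse with bounded curvature (\cite{Fu1,Fu2}, see also \cite[Section 2]{CFG}). A pointed Gromov--Hausdorff limit of the manifolds $(M,\bar g(\tau))$ has an open dense subset which is a Riemannian manifold. Over a relatively compact ball in that subset, the approximating manifolds fibre by almost Riemannian submersions with bounded Hessian. These are Gromov--Hausdorff approximations, and their fibres are infranilmanifolds whose diameter tends to $0$.

Consider such a limit $(X,x_\infty)$, at points $x_n$ as in the statement with $\sup_{B(x_n,1)}\lambda\to0$. It is noncompact. If $\dim X\ge2$, apply the above at a regular point close to $x_\infty$. We get a $3$-ball or a solid torus in $B(x_n,1)$ which contains a metric ball of fixed radius, and hence loops representing $\gamma_1$ and $\gamma_2$. This is impossible, since $\Gamma$ is not cyclic. So $X$ is a line or a half-line. By the same argument, the fibre over an interior point close to $x_\infty$ is a torus whose fundamental group maps onto $\Gamma$. This torus separates $f_\tau(H^{a_0})$ from $E$. The injectivity radius is bounded below on $f_\tau(H^{a_0})$ and tends to $0$ at $x_n$, so the distance between them tends to infinity. Both sides of the torus therefore contain points arbitrarily far from $x_n$, and $X$ is a line.

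Thus, if $\epsi_0$ is small, a neighbourhood of $x$ of definite size fibres over an interval. Mollifying at a fixed small scale through the exponential map, we obtain a projection $\sigma$ with $\sigma(x)=0$, $\frac12\le|\nabla\sigma|\le2$ and all derivatives bounded. Its zero set $\Sigma$ is a torus of small diameter which carries $\Gamma$, and the curvature $K_\Sigma$ has bounded derivatives. Write the metric of $\Sigma$ as $e^{2v}g_{\rm flat}$, where $\Delta_\Sigma v=-K_\Sigma$ and $\int v=0$. The Poincar\'e inequality and Moser iteration for the normalised measure bound $v$ in terms of curvature and diameter alone. Elliptic estimates in local covers then bound its derivatives. Flat coordinates on $\Sigma$, transported by the flow of $\nabla\sigma/|\nabla\sigma|^2$, give the slab.
\end{proof}

\begin{lem}\label{lem:short}
For $a$ large and $\tau\ge\tau(a)$, every point of $\Omega_a$ is the centre of a slab of size at most $Ce^{-a}$.
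\end{lem}

\begin{proof}
Within distance $10$ of $\partial\Omega_a$ we have $\lambda\le Ce^{-a}$, by Theorem~\ref{thm:BBM}(iii). Extend the half-cylinders of Theorem~\ref{thm:BBM}(iv) for $\gamma_1,\gamma_2$ vertically through the cusp of $H$, so that they start on $\partial\Omega_a$. Their area is then at most $Ce^{-a}$.

Suppose that $\lambda\le\epsi_0$ at all points of $\Omega_a$ within distance $\rho\ge10$ of $\partial\Omega_a$. Let $x\in\Omega_a$ be at distance between $2$ and $\rho-1$ from $\partial\Omega_a$, and take the slab given by Lemma~\ref{lem:slab}. Each of its tori separates $\partial\Omega_a$ from $E$. So almost every one of them meets the $i$-th half-cylinder in a cycle homologous to $\gamma_i$, whose Euclidean length is at least that of $\gamma_i\in\Lambda$. By the coarea formula the slab has size at most $Ce^{-a}$.

Let $c$ be the straight loop of class $\gamma_i$ through $x$. Given $V\in T_xM$ with $|V|\le2$, extend it along $c$ with constant coordinates, so that $|\nabla_{\dot c}V|\le C|\dot c|$. By the Jacobi equation, the loop $\exp_cV$, which is homotopic to $c$, has length at most $Ce^{-a}$. Hence $\lambda\le Ce^{-a}$ on $\overline{B(x,2)}$, and so up to distance $\rho+1$ from $\partial\Omega_a$. The constant does not depend on $\rho$, and $Ce^{-a}\le\epsi_0$ for $a$ large. By induction $\lambda\le Ce^{-a}$ on all of $\Omega_a$. Finally, the size of a slab is at most a constant times $\lambda$ at its centre.
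\end{proof}

By Theorem~\ref{thm:BBM}(i), in a slab at time $\tau$ the coefficients of $\bar g$ have bounded space and time derivatives during $[\tau-1,\tau+1]$. If its size is small, the slab stays in $\Omega_{a_0}$ during that time, because the injectivity radius is bounded below on $\partial\Omega_{a_0}$. Let $\hat g$ be the average of $\bar g$ under the translations of $\RR^2/\Lambda$. A $\Lambda$-periodic function with bounded derivatives differs from its average by at most a constant times the size, in each $C^j$-norm. This applies to $\bar g-\hat g$. Let $\hat G$ be the restriction of $\hat g$ to the tori, seen as a quadratic form on $\Gamma\otimes\RR$, and let $\hat\nu$ be their $\hat g$-unit normal pointing towards $E$.

\begin{lem}\label{lem:overlap}
Suppose that two slabs of size at most $\delta\ll1$ both contain a ball of fixed radius. On the concentric ball of half the radius, their transition map has the form
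\[
(\sigma,u)\longmapsto\big(\tilde\sigma(\sigma),\,Lu+b(\sigma)\big)+O(\delta),
\]
where $L$ is the linear map identifying the two lattices, and $L^{\pm1}$ is bounded. Moreover $\hat G_1^{-1}\hat G_2=I+O(\delta)$ and $\hat\nu_2=\hat\nu_1+O(\delta)$. These estimates hold in each $C^j$-norm in space and time, in the coordinates of either slab.
\end{lem}

\begin{proof}
The transition map is an isometry between metrics with bounded coefficients, so it and its inverse have bounded derivatives. Its lift $(F_1,F_2)$ is such that $F_1$ and $F_2-Lu$ are periodic in $u$. Thus $L$ is the average of $\partial_uF_2$ and is bounded; so is $L^{-1}$, by symmetry. Replace the two periodic functions by their averages. The resulting map has the stated form, preserves the tori, and is an isometry between the averaged metrics up to $O(\delta)$.
\end{proof}

Fix a large $a_1$. Cover a neighbourhood of the part of space-time where $x\in\Omega_{a_1}(\tau)$ by slabs times unit time intervals, with bounded multiplicity, and take a subordinate partition of unity with bounded derivatives. Gluing the $\hat G$ and the $\hat\nu$, we obtain a field $G$ of quadratic forms on $\Gamma\otimes\RR$ and a vector field $\nu$. In the basis $\gamma_1,\gamma_2$, write
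\[
G=e^{-2y}z,\quad z\in\Te,\qquad \ell=(\tr G)^{1/2}.
\]
The function $\ell$ is comparable to the size of any slab centred at the given point. By Lemma~\ref{lem:overlap}, $(G,\nu)$ agrees with $(\hat G,\hat\nu)$ up to a relative error $O(\ell)$, with all derivatives. In particular
\begin{equation}\label{eq:basic}
e^{-y}\le\ell\le Ce^{-a}\ \text{ on }\Omega_a,\qquad
C_\rho^{-1}e^{-2y(x)}\le\vol B(x,\rho)\le C_\rho\,e^{-2y(x)} .
\end{equation}

A prime will denote differentiation along $\nu$, and $z''$ the covariant derivative of $z'$ in $\Te$. Set
\[
p=y',\qquad q=|z'|,\qquad \kappa=|z''|,\qquad m=2(1-p^2-q^2).
\]
All covariant derivatives of $y$ and $z$ of positive order are bounded. In a hyperbolic cusp, $p=1$ and $q=\kappa=m=0$.

\begin{rem}\label{rem:compare}
Suppose that, on a unit ball, $\bar g$ is $\epsi$-close to $c\,g_{z_0}$ in cusp coordinates, with $c$ close to $1$. After a linear change these coordinates define a slab. Each estimate of Lemma~\ref{lem:overlap} uses only finitely many derivatives of the metric. So $y=s-\frac12\log c$, $z=z_0$ and $\nu=c^{-1/2}\partial_s$, up to $O(\epsi+\ell)$ in $C^j$, provided that the closeness holds to sufficiently high order. Theorem~\ref{thm:BBM} therefore gives:
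\begin{enumerate}[(a)]
\item for $\tau\ge\tau(a)$ we have $|p-1|+q+d(z,z^-)\le C\ell$ within distance $2$ of $\partial\Omega_a$, and $|y-a|\le C\ell$ on $\partial\Omega_a$;
\item at infinity, locally uniformly in $\tau$, the function $y-s$ is bounded, $z\to z^+$ and $p\to(1+\frac{c_E}{4t})^{-1/2}$.
\end{enumerate}
\end{rem}

\subsection{The reduced equations}

Let $\Box=\partial_\tau+2p\,\nu-\nu\circ\nu$. It acts on maps to $\Te$ by $\Box z=\partial_\tau z+2pz'-z''$.

\begin{prop}\label{prop:eq}
Each of the following holds up to an error $O(\ell)$. The principal sectional curvatures of $\bar g$ are
\begin{equation}\label{eq:sec}
q^2-p^2,\qquad p'-p^2-q^2\pm|2pz'-z''|,
\end{equation}
so that
\begin{equation}\label{eq:scal}
R+6=4p'+3m+4q^2 .
\end{equation}
Furthermore,
\begin{gather}
\Box y=2,\qquad \Box z=0,\label{eq:yz}\\
\Box p=mp,\qquad \Box q^2=2mq^2-2\kappa^2,\label{eq:pq}\\
\Box m=-4m+2m^2+4(p'^2+\kappa^2),\label{eq:m}\\
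\Box\kappa^2\le4m\kappa^2+2|m'|q\kappa.\label{eq:k}
\end{gather}
\end{prop}

\begin{proof}
In a slab, $\hat g$ solves the normalised flow up to an error which is $O(\ell)$ with all its derivatives. So it suffices to compute for an invariant solution. At each time such a metric is isometric to $ds^2+G(s)$. The shape operator of the tori is $A=\frac12G^{-1}G'=-pI+B$, where $B=\frac12z^{-1}z'$. We have $B^2=q^2I$ and $B'=\frac12z^{-1}z''$. By the Gauss, Codazzi and Riccati equations, the tangent planes have curvature $-\det A$, the mixed terms vanish, and the normal curvature operator is $-(A'+A^2)$. This gives \eqref{eq:sec} and \eqref{eq:scal}.

It also shows that the tangential Ricci endomorphism is $-(A'-2pA)$. Hence $G^{-1}\partial_\tau G=2(A'-2pA)-4I$, whose trace and trace-free part are \eqref{eq:yz}.

Next, $\Ric(\nu,\nu)+2=2p'+m$, so $[\partial_\tau,\nu]=(2p'+m)\nu$ on invariant functions. Thus $\mathcal D=\partial_\tau+2p\nu$ satisfies $[\mathcal D,\nu]=m\nu$. Differentiating $\mathcal Dy=y''+2$ and $\mathcal Dz=z''$, we get
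\begin{gather*}
\mathcal Dp=p''+mp,\qquad \nabla_{\mathcal D}z'=\nabla_\nu z''+mz',\\
\nabla_{\mathcal D}z''=\nabla_\nu\nabla_\nu z''+2mz''+m'z'+R^{\Te}(z'',z')z'.
\end{gather*}
Since $\Te$ is negatively curved, \eqref{eq:pq}--\eqref{eq:k} follow.
\end{proof}

For an invariant metric and an invariant function, $\Delta v=v''-2pv'$. So $\Box$ agrees with $\partial_\tau-\Delta$ up to $O(\ell)$ on $y$, $p$ and $\log\ell$. Likewise the gradients of these functions are multiples of $\nu$ up to $O(\ell)$.

By \eqref{eq:yz}, if $F$ is convex and $1$-Lipschitz on $\Te$, then wherever $F$ is smooth
\begin{equation}\label{eq:convex}
\Box F(z)\le C\ell .
\end{equation}
Now $\log\ell=-y+\frac12\log\tr z$, and $\frac12\log\tr z=\frac12\log\big(2\cosh 2d(z,I)\big)$ is such a function, with bounded Hessian. Hence $-C\le\Box\log\ell\le-1$ on $\Omega_a$ for $a$ large. We can therefore fix $\theta\in(0,\frac12)$ such that
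\begin{equation}\label{eq:eta}
\eta=\ell^\theta\qquad\text{satisfies}\qquad-\eta\le\Box\eta\le-\theta\eta .
\end{equation}
On $\Omega_a$ both $\eta$ and $\ell/\eta$ are as small as we like when $a$ is large. This is how the errors $O(\ell)$ will be absorbed.

We shall use the maximum principle on the domains $\Omega_a(\tau)$ and $\{y\ge\tau/4\}$, in the following form. Let $v$ be continuous, bounded above on bounded time intervals, and nonpositive on the parabolic boundary. If $v$ is $C^2$ with $\Box v\le0$ where $v>0$, then $v\le0$. Indeed $y$ is positive and proper, and $\Box y\ge1$, so for $\delta>0$ the function $v-\delta y$ cannot have a positive maximum on a bounded time interval.

As a first application, $d(z,z^-)+\eta$ is a subsolution where $z\ne z^-$, by \eqref{eq:convex} and \eqref{eq:eta}. With Remark~\ref{rem:compare}, and after increasing $a_1$, we conclude that
\begin{equation}\label{eq:bounded}
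z\text{ stays in a compact subset of }\Te,\qquad\text{hence}\qquad \ell\le Ce^{-y}.
\end{equation}

\section{A uniform pinching theorem}\label{sec:pinch}

So far we do not even know the sign of $p$: an end might contain long, almost flat regions, or regions where the area of the tori increases. In this section we show that all such regions disappear.

\begin{theo}\label{thm:pinch}
Let $\epsi>0$. For $a$ large and $\tau\ge\tau(a)$ we have
\[
|1-p|+q+|p'|+\kappa\le\epsi\quad\text{on }\Omega_a .
\]
Consequently $\sup_M|S|\to0$ as $\tau\to\infty$.
\end{theo}

We first bound $p^2+q^2$ from above.

\begin{lem}\label{lem:energy}
For $a$ large there is $K_a>0$ such that $m\ge-\omega$ on $\Omega_a$ for $\tau\ge\tau(a)$, where $\omega=\eta+K_ae^{-\tau}$.
\end{lem}

\begin{proof}
Choose $K_a$ so that the inequality holds at time $\tau(a)$. On $\partial\Omega_a$ we have $|m|\le C\ell\le\eta$. By \eqref{eq:m} and \eqref{eq:eta}, the function $v=-m-\omega$ satisfies $\Box v\le4m+C\ell+\omega\le-4v$. The maximum principle applies.
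\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinch}]
Fix $0<c_1<c<1$ and put $P=p-4\omega/\theta$. Take first $a$ and then $\tau$ large. Then $\omega$ and $\ell/\omega$ are small, and $|P|\le2$ by Lemma~\ref{lem:energy}. By Remark~\ref{rem:compare}, $P>c$ within distance $2$ of $\partial\Omega_a$, and also outside a compact set, locally uniformly in $\tau$. Since $\Box\omega\le-\theta\omega$, equation \eqref{eq:pq} gives
\begin{equation}\label{eq:P}
(\partial_\tau-\Delta)P\ \ge\ mP+\frac{4\omega}{\theta}(m+\theta)-C\ell\ \ge\ mP+2\omega .
\end{equation}

We integrate against $d\mu=e^{2y}\,d\vol$, which plays the role of length along the end. We have $\Delta y=p'-2p^2+O(\ell)$ and $\partial_\tau y=\Delta y+2+O(\ell)$. With \eqref{eq:scal} this gives
\[
e^{-2y}(\partial_\tau+\Delta)e^{2y}-(R+6)=-m+O(\ell).
\]
Hence, for compactly supported $v$,
\[
\frac{d}{d\tau}\int v\,d\mu=\int\big((\partial_\tau-\Delta)v-mv+O(\ell)v\big)\,d\mu .
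\]

Choose a smooth function $\psi$ on $\RR$ which vanishes on $[c,\infty)$, is affine on $(-\infty,0]$, and has $\ddot\psi>0$ on $(0,c)$. It is convex and nonincreasing, and $\psi(P)\le(c-P)|\dot\psi(P)|$ for $P\le c$. Also $\psi-P\dot\psi=\psi(0)$ for $P\le0$. So for $|P|\le2$,
\[
0\le\psi-P\dot\psi\le|\dot\psi|,\qquad 0\le\psi\le3|\dot\psi| .
\]
The function $\psi(P)$ has compact support in the interior of $\Omega_a$. By \eqref{eq:P},
\[
\frac{d}{d\tau}\int\psi(P)\,d\mu\le\int\Big(-\ddot\psi\,|\nabla P|^2-m(\psi-P\dot\psi)-2\omega|\dot\psi|+C\ell\psi\Big)\,d\mu .
\]
The second and the fourth term are each at most $\omega|\dot\psi|$. Therefore
\begin{equation}\label{eq:mono}
\frac{d}{d\tau}\int_{\Omega_a}\psi(P)\,d\mu\ \le\ -\int_{\Omega_a}\ddot\psi(P)\,|\nabla P|^2\,d\mu .
\end{equation}

It follows that $\int\psi(P)\,d\mu$ is bounded and that $\ddot\psi(P)|\nabla P|^2$ is integrable over space-time. The latter function, extended by $0$, is uniformly Lipschitz in space and time. By \eqref{eq:basic}, balls of a given radius have $\mu$-measure bounded below. Hence $\ddot\psi(P)|\nabla P|^2\to0$ uniformly as $\tau\to\infty$.

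Suppose that $\inf P\le c_1$ at times $\tau_n\to\infty$. By connectedness there are points $x_n$ with $P(x_n,\tau_n)=c_1$. As $\ddot\psi(c_1)>0$, integration along geodesics shows that $P\to c_1$ uniformly on $B(x_n,\rho)$, for every fixed $\rho$. In particular these balls avoid $\partial\Omega_a$. They contain at least $\rho/4$ disjoint unit balls if $\rho$ is large, since $M$ is complete and noncompact. So $\liminf_n\int\psi(P)\,d\mu\ge C^{-1}\psi(c_1)\rho$ for every large $\rho$, a contradiction.

Thus $p\ge P>c_1$ on $\Omega_a$ for large $\tau$, while $p^2+q^2\le1+\omega/2$. As $c_1$ is arbitrarily close to $1$, this makes $|1-p|$ and $q$ arbitrarily small. Their higher derivatives are bounded, so interpolation along the integral curves of $\nu$ does the same for $p'$ and $z''$. The last assertion follows from \eqref{eq:sec} in the ends and from Theorem~\ref{thm:BBM}(iii) on $f_\tau(H^a)$.
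\end{proof}

\begin{rem}\label{rem:levels}
Once $p\ge\frac12$ on $\Omega_a$, the flow of $\nu/p$ makes $\{y\ge a+1\}$ a product of a level set of $y$ with a half-line. Since $\Omega_a$ has one end, these level sets are connected. In a slab, $y$ is $O(\ell)$-close to a function of $\sigma$ whose derivative is bounded away from $0$. So each level set lies in a slab and has diameter $O(\ell)$. Following $\nu$ from one level to another, we get, for $a+1\le y(x_1)\le y(x_2)$,
\begin{equation}\label{eq:lip}
d\big(z(x_1),z(x_2)\big)\le C_*\big(y(x_2)-y(x_1)\big)+Ce^{-y(x_2)} .
\end{equation}
\end{rem}

\section{Convergence of the thick part}\label{sec:thick}

In this section we consider all ends at once. Fix a large $a$, and define a locally Lipschitz function $Y$ by $Y=\max(y,a+1)$ on the sets $\Omega_a$ and $Y=a+1$ elsewhere. Since $\partial_\tau y=p'+2-2p^2+O(\ell)$, Theorem~\ref{thm:pinch} allows us to assume that
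\begin{equation}\label{eq:Y}
|\nabla Y|\le1.01,\qquad|\partial_\tau Y|\le0.01 .
\end{equation}

\begin{prop}\label{prop:S}
For every $j$ we have $|\nabla^jS|\le C_je^{Y-\tau}$ on $M$.
\end{prop}

\begin{proof}
The tensor $S$ satisfies $\partial_\tau S=\Delta_LS-4S$, where $\Delta_L$ is the Lichnerowicz Laplacian. In dimension $3$ the curvature tensor differs from that of constant curvature $-1$ by $O(|S|)$. Hence
\[
\partial_\tau S=\Delta S+2S-2(\tr S)\bar g+O(|S|^2).
\]
For a symmetric $2$-tensor $h\in H^1$, expand $\int|\nabla_ih_{jk}-\nabla_jh_{ik}|^2\ge0$, integrate by parts and commute derivatives. This gives Koiso's inequality \cite{Koi}, with an error term:
\begin{equation}\label{eq:koiso}
\int|\nabla h|^2\ge\int\big(3|h|^2-(\tr h)^2-C|S||h|^2\big).
\end{equation}

For $\alpha\in\{0,\frac13\}$ let $I_\alpha=\int_M|S|^2e^{2\alpha Y}$. By Theorem~\ref{thm:BBM}(ii) and Remark~\ref{rem:compare}(b), the weight is integrable, locally uniformly in $\tau$. Since $S$ and its derivatives are bounded, we may differentiate under the integral sign and integrate by parts. We have
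\[
\int e^{2\alpha Y}\langle\Delta S,S\rangle=-\int|\nabla(e^{\alpha Y}S)|^2+\alpha^2\int|\nabla Y|^2|S|^2e^{2\alpha Y}.
\]
Applying \eqref{eq:koiso} to $h=e^{\alpha Y}S$, we obtain
\begin{equation}\label{eq:I}
\frac12\frac{dI_\alpha}{d\tau}\le\int\big(-1+\alpha^2|\nabla Y|^2+\alpha\,\partial_\tau Y+C|S|\big)|S|^2e^{2\alpha Y}.
\end{equation}

Next we apply interior estimates to the linear system $\partial_\tau S=\Delta_LS-4S$. In the ends we do so on the universal cover of a slab, where the mean of a nonnegative periodic function over a ball of fixed radius is at most a constant times its mean over the slab. Elsewhere the injectivity radius is bounded below. By \eqref{eq:basic} and \eqref{eq:Y},
\begin{equation}\label{eq:point}
|\nabla^jS|(x,\tau)\le C_j\,e^{(1-\alpha)Y(x,\tau)}\sup_{[\tau-1,\tau]}I_\alpha^{1/2}.
\end{equation}

Take first $\alpha=\frac13$. By \eqref{eq:Y} and Theorem~\ref{thm:pinch}, the bracket in \eqref{eq:I} is eventually less than $-\frac34$, so $I_{1/3}\le Ce^{-3\tau/2}$. Then \eqref{eq:point} gives $|S|\le Ce^{2Y/3}e^{-3\tau/4}$, and so
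\[
\int|S|^3\le Ce^{-3\tau/4}I_{1/3}\le Ce^{-9\tau/4}.
\]
Now take $\alpha=0$. We get $dI_0/d\tau\le-2I_0+Ce^{-9\tau/4}$, hence $I_0\le Ce^{-2\tau}$. We conclude by \eqref{eq:point}.
\end{proof}

\begin{corol}\label{cor:limit}
There is a finite volume hyperbolic metric $g_\infty$ on $M$ such that, for every $j$,
\begin{equation}\label{eq:limit}
|\nabla^j(\bar g(\tau)-g_\infty)|\le C_je^{Y-\tau}\qquad\text{on }\{Y\le\tau\}.
\end{equation}
On each compact subset of $M$, the function $Y$ is bounded independently of $\tau$.
\end{corol}

\begin{proof}
By \eqref{eq:Y} and Proposition~\ref{prop:S}, at each point $x$ we have
\[
\int_\tau^\infty|\nabla^jS|(x,\tau')\,d\tau'\le2C_je^{Y(x,\tau)-\tau}.
\]
Moreover every compact set eventually lies in $\{Y\le\tau/2\}$. Integrating $\partial_\tau\bar g=-2S$ and its derivatives gives a smooth limit $g_\infty$ which satisfies \eqref{eq:limit} and $\Ric=-2g_\infty$. For large $\tau$ the set $\{Y\le\tau/2\}$ contains the $\bar g(\tau)$-ball of radius $\tau/4$ about a fixed point, so $g_\infty$ is complete. Since $\frac{d}{d\tau}\vol M=-\int\tr S\le(3I_0\vol M)^{1/2}$, the volume stays bounded, and $g_\infty$ has finite volume. Finally, volumes of unit balls centred in a compact set stay bounded below, so $Y$ is bounded there by \eqref{eq:basic}.
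\end{proof}

Return to a fixed end $E$. From now on $s$ denotes the cusp coordinate of $g_\infty$. The set $\{y\ge\tau/5\}$ is a connected neighbourhood of $E$ which eventually avoids any compact set, so it lies in the corresponding cusp of $g_\infty$. By \eqref{eq:limit}, \eqref{eq:bounded} and Remark~\ref{rem:compare}, in every $C^j$-norm,
\begin{equation}\label{eq:match}
(y,z,\nu)=(s,z^-,\partial_s)+O(e^{-\tau/5})\qquad\text{on }\{\tau/5\le y\le\tau/2\}.
\end{equation}
In particular $1-p$, $q$, $\kappa$ and $m$ are $O(e^{-\tau/5})$ there.

\section{The travelling front}\label{sec:front}

It remains to study $\V=\V(\tau)=\{y\ge\tau/4\}$. On this set $\ell\le Ce^{-\tau/4}$. For any fixed $a$, it is contained in $\Omega_a$ when $\tau$ is large. Put
\[
w=y-2\tau,\qquad \xi=\frac{w}{2\sqrt\tau}=\frac{y-\frac12\log t}{\sqrt{\log t}} .
\]

\subsection{The profile}

\begin{prop}\label{prop:profile}
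As $\tau\to\infty$, $\ \sup_{\V}d\big(z,\zeta(\Phi(\xi))\big)\to0$.
\end{prop}

\begin{proof}
By \eqref{eq:yz}, for a function $F(w,\tau)$ we have
\[
\Box F=F_\tau-p^2F_{ww}+O(\ell)F_w .
\]
Fix $\epsi\in(0,\frac12)$. Take $a$ and then an initial time so large that from that time on $|p^2-1|\le\epsi$ and $\eta\le\epsi$ on $\Omega_a$, and $d(z,z^-)\le\epsi$ on $\partial\Omega_a$.

We use two barriers. Let $\Phi_\epsi$ be the function increasing from $0$ to $1$ whose derivative is a constant multiple of $e^{-\xi^2/b}$, where $b=1+\epsi$ for $\xi\le0$ and $b=1-\epsi$ for $\xi>0$. It is $C^2$, and $F=\Phi_\epsi(\xi)$ satisfies
\[
F_\tau-p^2F_{ww}=\frac{\xi\,\dot\Phi_\epsi(\xi)}{2\tau}\Big(\frac{p^2}{b}-1\Big)\ge0 .
\]
By symmetry in $w$, the same inequality holds for $\Phi_\epsi(-\xi)$. Next, for $T\ge1$ let
\[
h=\Big(\frac{T}{\tau+T}\Big)^{1/8}\exp\Big(-\frac{w^2}{8(\tau+T)}\Big).
\]
Then
\[
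h_\tau-p^2h_{ww}=h\left(\frac{2p^2-1}{8(\tau+T)}+\frac{(2-p^2)w^2}{16(\tau+T)^2}\right)\ge0 .
\]
The $w$-derivatives of these barriers are bounded independently of $\epsi$ and $T$.

Let $L$ be twice an upper bound for $d(z,z^\pm)$; it exists by \eqref{eq:bounded} and does not depend on $a$. Consider
\[
v^\pm=d(z,z^\pm)+\eta-D_E\,\Phi_\epsi(\mp\xi)-Lh-3\epsi .
\]
Where $v^\pm>0$ we have $z\neq z^\pm$, and $\Box v^\pm\le C\ell-\theta\eta\le0$ if $a$ was chosen large enough. On $\partial\Omega_a$ we have $\xi\to-\infty$ as $\tau\to\infty$, so $v^\pm\le0$ there if the initial time is large. At the initial time, $v^\pm\to-3\epsi$ at infinity, by Remark~\ref{rem:compare}(b). On the remaining compact set $h\ge\frac12$ if $T$ is large, and then $v^\pm\le0$ there too. The maximum principle gives $v^\pm\le0$ at all later times.

Now $h\to0$ uniformly as $\tau\to\infty$, and $\Phi_\epsi\to\Phi$ uniformly as $\epsi\to0$. Hence, uniformly on $\V$,
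\[
d(z,z^-)\le D_E\Phi(\xi)+o(1),\qquad d(z,z^+)\le D_E\big(1-\Phi(\xi)\big)+o(1).
\]
Without the error terms, the only solution of these inequalities is $\zeta(\Phi(\xi))$, since geodesics in $\Te$ are unique. The result follows by compactness.
\end{proof}

\subsection{The sharp gradient estimate}

\begin{prop}\label{prop:gradient}
As $\tau\to\infty$, $\ \sqrt\tau\,\sup_\V q\to D_E/(2\sqrt\pi)$.
\end{prop}

\begin{proof}
For the lower bound, follow an integral curve of $\nu$ from $\xi=0$ to $\xi=\delta$. This takes a parameter interval of length $(2\delta+o(1))\sqrt\tau$. By Proposition~\ref{prop:profile}, the shape moves by $D_E(\Phi(\delta)-\Phi(0))+o(1)$. Let $\tau\to\infty$ and then $\delta\to0$, and use $\dot\Phi(0)=1/\sqrt\pi$.

For the upper bound, fix $\epsi\in(0,\frac12)$, let $\tau_2$ be large, and put $\tau_1=\epsi\tau_2$ and $\beta=e^{-\tau_1/10}$. For $\tau\ge\tau_1$ we have $|p-1|\le\epsi$ on $\V$, and $z(\V)$ has diameter at most $D_E+\epsi$. With $\erf=2\Phi-1$, define for $\rho\ge0$
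\[
\phi(\rho,\tau)=(D_E+2\epsi)\erf\Big(\frac{\rho}{4(1-\epsi)\sqrt{\tau-\tau_1+b}}\Big).
\]
This function is concave in $\rho$ and solves $\phi_\tau=4(1-\epsi)^2\phi_{\rho\rho}$. We choose $b\in(0,1)$, independent of $\tau_2$, so small that $\phi(\rho,\tau_1)\ge\min(C_*\rho,D_E+\epsi)$, with $C_*$ as in \eqref{eq:lip}. Then $0\le\phi_\rho\le C_\epsi$.

Consider triples $(x_1,x_2,\tau)$ with $\tau_1\le\tau\le\tau_2$ and $\tau/4\le y_1\le y_2$, where an index $i$ denotes evaluation at $(x_i,\tau)$. We claim that for every $\delta>0$,
\[
W=d(z_1,z_2)-\phi(y_2-y_1,\tau)-\beta(1+\tau-\tau_1)-\delta(y_1+y_2)\le0 .
\]
If $\tau=\tau_1$ or $y_1=y_2$, this follows from \eqref{eq:lip} and the diameter bound. If $y_1=\tau/4$ and $y_2\le\tau/2$, it follows from \eqref{eq:match}. If $y_1=\tau/4$ and $y_2\ge\tau/2$, it holds because $\phi\ge D_E+\epsi$.

So if the claim fails, $W$ has a positive maximum away from this parabolic boundary. At that point $z_1\ne z_2$, so $W$ is smooth, and $\mathcal LW\ge0$, where
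\[
\mathcal L=\partial_\tau+2p_1\nu_1+2p_2\nu_2-(\nu_2-\nu_1)\circ(\nu_2-\nu_1).
\]
On maps which depend on only one of the two points, $\mathcal L$ acts as $\Box$. The distance is a convex function on $\Te\times\Te$, so \eqref{eq:yz} gives $\mathcal L\,d(z_1,z_2)\le Ce^{-\tau/4}$. It also gives $\mathcal L(y_2-y_1)=O(e^{-\tau/4})$ and $\mathcal L(y_1+y_2)>0$. Since $(\nu_2-\nu_1)(y_2-y_1)=p_1+p_2\ge2(1-\epsi)$ and $\phi_{\rho\rho}\le0$,
\[
\mathcal L\phi\ \ge\ \phi_\tau-(p_1+p_2)^2\phi_{\rho\rho}-C_\epsi e^{-\tau/4}\ \ge\ -C_\epsi e^{-\tau/4}.
\]
Altogether $\mathcal LW\le C_\epsi e^{-\tau_1/4}-\beta<0$ if $\tau_2$ is large. This proves the claim.

Let $\delta\to0$. At time $\tau_2$, concavity of $\phi$ gives
\[
d(z_1,z_2)\le\frac{D_E+2\epsi}{2\sqrt\pi\,(1-\epsi)^{3/2}\sqrt{\tau_2}}\,(y_2-y_1)+2\tau_2\beta .
\]
Given $x_1\in\V$, let $x_2$ be its image under the flow of $\nu$ with parameter $1/\tau_2$. Then $y_2-y_1\le(1+\epsi)/\tau_2$. Since $\kappa$ is bounded, $d(z_1,z_2)\ge q_1/\tau_2-C/\tau_2^2$. Therefore
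\[
\limsup_{\tau\to\infty}\sqrt\tau\,\sup_\V q\le\frac{(1+\epsi)(D_E+2\epsi)}{2\sqrt\pi\,(1-\epsi)^{3/2}},
\]
and we let $\epsi\to0$.
\end{proof}

\subsection{Lower order terms}

\begin{prop}\label{prop:lower}
On $\V$ we have
\[
|1-p|\le C\tau^{-1},\qquad\kappa\le C\tau^{-3/4},\qquad|m|\le C\tau^{-3/2},\qquad|p'|\le C\tau^{-5/4}.
\]
\end{prop}

\begin{proof}
We use two elementary facts. First, let $v$ be bounded on bounded time intervals and exponentially small in $\tau$ on $\partial\V$. Suppose that
\[
\Box v\le\tau^{-\alpha}\big(-v+C\tau^{-b}\big)\quad\text{where }v>0,
\]
with $0\le\alpha<1$ and $b>0$. Then $v\le C'\tau^{-b}$, by the maximum principle applied to $v-C'\tau^{-b}$ from a large time on. By \eqref{eq:match}, the boundary condition holds for each function to which we apply this. Second, if $v$ has bounded derivatives of all orders along $\nu$ and $|v|\le C\tau^{-b}$ on $\V$, then $|v'|\le C_{b'}\tau^{-b'}$ for every $b'<b$. This is the interpolation inequality on the forward integral curves of $\nu$.

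By Proposition~\ref{prop:gradient}, $q^2\le C/\tau$. By \eqref{eq:pq},
\[
\Box(1-p)=-2p(1+p)(1-p)+2pq^2+O(\ell).
\]
The first fact, applied to $\pm(1-p)$, gives $|1-p|\le C/\tau$. Hence $|m|\le C/\tau$, and by the second fact $|p'|+|m'|\le C\tau^{-9/10}$.

Let $U=\sqrt\tau\,\kappa^2+q^2$. By \eqref{eq:pq} and \eqref{eq:k},
\begin{align*}
\Box U&\le\big(-2+C\tau^{-1/2}\big)\kappa^2+C\tau^{-9/10}\kappa+C\tau^{-2}\\
&\le-\kappa^2+C\tau^{-9/5}\ \le\ \tau^{-1/2}\big(-U+C\tau^{-1}\big).
\end{align*}
So $U\le C/\tau$, which is the bound on $\kappa$.

Now \eqref{eq:m} reads $\Box m=-4m+O(\tau^{-3/2})$. Thus $|m|\le C\tau^{-3/2}$ and $|m'|\le C\tau^{-5/4}$. Finally $4pp'=-m'-4\langle z',z''\rangle=O(\tau^{-5/4})$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Parts (i) and (ii) of Theorem~\ref{thm:main} are now a matter of returning to the variable $t=e^{4\tau}$. For part (iii) we assemble the slabs into one coordinate system in each end. We finish with Corollary~\ref{cor:global}.

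\subsection{Rates of convergence}

Part (i) is Corollary~\ref{cor:limit}, since $Y$ is bounded on compact sets and $e^{-\tau}=t^{-1/4}$.

Outside the sets $\V$ of the various ends we have $Y\le\tau/4$, so $|S|\le Ce^{-3\tau/4}$ by Proposition~\ref{prop:S}. This region does not contribute to the limits in (ii). On $\V$, formulae \eqref{eq:sec} and \eqref{eq:scal} and Proposition~\ref{prop:lower} show that the principal sectional curvatures of $\bar g$ are
\[
-1+O(\tau^{-1})\qquad\text{and}\qquad-1\pm2q+O(\tau^{-3/4}),
\]
and that $R+6=4q^2+O(\tau^{-5/4})$. By Proposition~\ref{prop:gradient}, $\sqrt{\log t}\,\sup_\V q\to D_E/\sqrt\pi$. Taking the maximum over the ends proves (ii).

\subsection{Global coordinates}

Fix a large $\tau$ and an end. In a slab contained in $\V$, a change of variables $u\mapsto u+b(\sigma)$ removes the mixed terms of $\hat g$. Regard the new coordinate $u$ as a map to $\TT$. Then $(y,u)$ are coordinates in which
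\begin{equation}\label{eq:form}
\bar g=p^{-2}dy^2+e^{-2y}z+O(e^{-\tau/5}).
\end{equation}
For two such slabs, the absence of mixed terms forces the function $b$ of Lemma~\ref{lem:overlap} to be constant up to $O(\ell)$. So on the overlap the difference of the two maps $u$ lifts to $\Gamma\otimes\RR$, and this lift is constant up to $O(e^{-\tau/5})$ in every $C^j$-norm, its values being measured with $G$. Near $y=\tau/3$, the torus coordinate of the cusp of $g_\infty$ has the same two properties, by \eqref{eq:limit} and \eqref{eq:match}.

Put $y_i=\tau/3+i\delta$ for $i\ge0$. Here $\delta>0$ is fixed and so small that each set $\{|y-y_i|\le2\delta\}$ lies in the middle half of a slab. For $i\ge1$ let $u_i$ be the corresponding map to $\TT$, and let $u_0$ be the torus coordinate of $g_\infty$. Translate $u_1,u_2,\dots$ successively so that $u_{i+1}-u_i$ has a lift $v_i$ which is $O(e^{-\tau/5})$ on $\{y_i\le y\le y_{i+1}\}$. Let $\chi_i$ be translates of one cutoff function, with $\chi_i=0$ near $(-\infty,y_i]$ and $\chi_i=1$ near $[y_{i+1},\infty)$. Define
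\[
\tilde u=u_i+\chi_i(y)\,v_i\ \text{ on }\{y_i\le y\le y_{i+1}\},\qquad\tilde y=s+\chi_0(y)(y-s).
\]
Let $\Theta:M\to M$ be given in each end, on $\{y\ge\tau/3\}$, by $(\tilde y,\tilde u)$ in the cusp coordinates of $g_\infty$, and by the identity elsewhere.

In each of the slabs, $\Theta$ is $O(e^{-\tau/5})$-close to $(y,u_i)$. So $\Theta$ is a local diffeomorphism. It is proper, and a point outside the cusps has exactly one preimage, so it is a diffeomorphism. Put $\Psi_t=\Theta^{-1}$. By Corollary~\ref{cor:limit}, it is the identity on any given compact set when $t$ is large.

On the image of $\{y\ge\tau/3\}$, the metric $\Psi_t^*\bar g$ has the form \eqref{eq:form}, with $y=s+O(e^{-\tau/5})$. Theorem~\ref{thm:pinch} and Proposition~\ref{prop:profile} then show that $\Psi_t^*\bar g-\gmod(t)\to0$ uniformly there. On the rest of $M$, both metrics are uniformly close to $g_\infty$: the first by \eqref{eq:limit}, the second because $s\le\tau/3+1$. Finally, both metrics have bounded derivatives of all orders with respect to $g_\infty$, by the definition of a slab and \eqref{eq:bounded}. Interpolation gives convergence in every $C^k$-norm. This completes the proof of Theorem~\ref{thm:main}.\qed

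\subsection{Proof of Corollary~\ref{cor:global}}

If $D=0$, then $\gmod(t)=g_\infty$ and Theorem~\ref{thm:main}(iii) applies. The maps $\Psi_t$ fix a compact core pointwise, so they are homotopic to the identity.

Conversely, suppose that $\Psi$ is homotopic to the identity and that, at some large time, $L^{-2}g_\infty\le\Psi^*\bar g\le L^2g_\infty$. The subgroups $\Gamma_E$ of $\pi_1M$ are pairwise nonconjugate, and each is its own normaliser. So $\Psi$ preserves each end $E$ and acts trivially on $\Gamma_E$. Let $\gamma,\gamma'\in\Gamma_E$ be nonzero, and consider the ratio of the lengths of the shortest loops representing them at a point which goes to infinity in $E$. For $g_\infty$ it tends to $|\gamma|_{z^-}/|\gamma'|_{z^-}$. For $\bar g$ it tends to $|\gamma|_{z^+}/|\gamma'|_{z^+}$, by Theorem~\ref{thm:BBM}(ii). The quotient of these two limits is at most $L^2$, and its supremum over $\gamma,\gamma'$ is $e^{2D_E}$. Hence $L\ge e^D$, and uniform convergence forces $D=0$.\qed

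\begin{thebibliography}{Bam18}

\bibitem[AC09]{AC} B.~Andrews and J.~Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, \emph{J. Differential Equations} 246 (2009); arXiv:1306.1278.

\bibitem[Bam11]{Bam2} R.~Bamler, Long-time analysis of 3 dimensional Ricci flow I, arXiv:1112.5125.

\bibitem[Bam14]{Bam1} R.~Bamler, Stability of hyperbolic manifolds with cusps under Ricci flow, \emph{Adv. Math.} 263 (2014); arXiv:1004.2058.

\bibitem[Bam18]{Bam3} R.~Bamler, Long-time behavior of 3-dimensional Ricci flow: introduction, and parts A--D, \emph{Geom. Topol.} 22 (2018); arXiv:1411.6658.

\bibitem[BBM15]{BBM} L.~Bessi\`eres, G.~Besson and S.~Maillot, Long time behaviour of Ricci flow on open 3-manifolds, \emph{Comment. Math. Helv.} 90 (2015); arXiv:1211.4103.

\bibitem[CFG92]{CFG} J.~Cheeger, K.~Fukaya and M.~Gromov, Nilpotent structures and invariant metrics on collapsed manifolds, \emph{J. Amer. Math. Soc.} 5 (1992).

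\bibitem[Fuk87]{Fu1} K.~Fukaya, Collapsing Riemannian manifolds to ones of lower dimensions, \emph{J. Differential Geom.} 25 (1987).

\bibitem[Fuk88]{Fu2} K.~Fukaya, A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters, \emph{J. Differential Geom.} 28 (1988).

\bibitem[JMS09]{JMS} L.~Ji, R.~Mazzeo and N.~Sesum, Ricci flow on surfaces with cusps, \emph{Math. Ann.} 345 (2009).

\bibitem[JV25]{JV} R.~Jiang and F.~Vargas Pallete, On the stability of Ricci flow on hyperbolic 3-manifolds of finite volume, arXiv:2509.00188.

\bibitem[Koi78]{Koi} N.~Koiso, Non-deformability of Einstein metrics, \emph{Osaka J. Math.} 15 (1978).

\bibitem[Lot26]{Lott} J.~Lott, Under Ricci flow, a 3-torus goes flat, arXiv:2608.30027.

\bibitem[LS14]{LS} J.~Lott and N.~Sesum, Ricci flow on three-dimensional manifolds with symmetry, \emph{Comment. Math. Helv.} 89 (2014); arXiv:1102.4384.

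\bibitem[Ye93]{Ye} R.~Ye, Ricci flow, Einstein metrics and space forms, \emph{Trans. Amer. Math. Soc.} 338 (1993).

\end{thebibliography}

\end{document}
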